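\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Lu}{\overline{\Lambda}}
\newcommand{\Ll}{\underline{\Lambda}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Asymptotics of robust utility maximization\\ without ergodicity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-term growth rate of robust expected power utility in Knispel's stochastic factor model without assuming that the ergodic Bellman equation has a stabilizing solution. For every parameter $\lambda<1$, $\lambda\ne0$, and under an explicit condition on the coefficients at infinity, the rate is the infimum of the constants for which this equation has a solution bounded below. An optimal strategy and an asymptotic worst-case model exist. The condition follows from Knispel's hypotheses, and it holds in every affine model, whatever the ambiguity set. For $\lambda\in(0,1)$ the same infimum is, with no extra condition, the least growth rate of a single prior model. We show that a worst-case model need not exist if the condition is dropped, and that even a uniformly mean reverting linear model may admit no optimal feedback strategy.
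\end{abstract}

\section{Introduction}

An investor who distrusts a single probabilistic model may evaluate terminal wealth $X_T^\pi$ by its smallest expected utility over a class $\mathcal Q$ of models. For power utility $u(x)=x^\lambda/\lambda$, $\lambda\in(0,1)$, and a distant horizon, the quantity of interest is then
\begin{equation}\label{intro}
\Lambda(\lambda)=\sup_\pi\limsup_{T\uparrow\infty}\frac1T\ln\inf_{Q\in\mathcal Q}E_Q[(X_T^\pi)^\lambda].
\end{equation}
One would like to compute this rate, to attain it, and to find one model in $\mathcal Q$ under which no strategy does better.

Knispel \cite{K} studied these questions for a market driven by a one-dimensional factor, with affine uncertainty in the drifts. His Theorems 4.1 and 4.2 answer them in terms of an \emph{ergodic Bellman equation} (EBE). Both theorems are conditional. They assume that the EBE has a solution with prescribed growth, and that two auxiliary drifts built from this unknown solution are linearly mean reverting, uniformly over all models. Whether such a solution exists is left open in general. It is obtained in \cite[Lemma 5.1]{K} for a bounded market price of risk, bounded drift perturbations and a dissipative drift, and explicitly in a case study.

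Later work also relies on stability or coercivity. Li, Li and Liang \cite{LLL} allow several assets and factors, with a bounded market price of risk, bounded perturbations and a dissipative factor. Biswas and Saha \cite{BS} solve risk-sensitive zero-sum games under Lyapunov conditions. For a single minimizing controller, Arapostathis and Biswas \cite{AB} treat near-monotone costs, and Anugu and Pang \cite{AP} combine a Lyapunov condition on one part of the space with an inf-compact cost on the rest. Without ambiguity, the solutions of the EBE are analyzed by Kaise and Sheu \cite{KSh}, and Guasoni and Robertson \cite{GR} verify long-run optimality under a tightness condition on an auxiliary diffusion and a further bound.

Our purpose is to solve Knispel's problem with no hypothesis on a solution of the EBE. The central quantity is
\[
\Lu=\inf\{c\in\R:\ \text{the EBE with constant $c$ has a solution that is bounded below}\}.
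\]
The main result, Theorem \ref{main}, states that $\Lambda(\lambda)=\Lu$, that the finite horizon values grow at exactly this rate, and that an optimal strategy and an asymptotic worst-case model exist. If the rate is finite, the EBE is solvable with this constant. The theorem covers all $\lambda<1$, $\lambda\neq0$, including critical parameters and infinite rates. Its only additional hypothesis is that, at each end of the real line, either the worst-case myopic growth rate has a limit, or all models with a moderate market price of risk are strongly mean reverting. This follows from Knispel's first assumption alone. It also holds in every affine model, even if the factor is transient in some or all of the priors.

It is natural to ask whether the last hypothesis can be removed as well. For $\lambda\in(0,1)$ we prove without it that the supremum in \eqref{intro} is attained and that
\[
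\min_{Q\in\mathcal Q}\ \sup_\pi\ \limsup_{T\uparrow\infty}\frac1T\ln E_Q[(X_T^\pi)^\lambda]=\Lu
\]
(Theorem \ref{general}). The full statement, however, is false. Proposition \ref{nogo} gives a market with bounded coefficients in which $\Lambda(\lambda)<\Lu$, no worst-case model exists, and the finite horizon growth rates do not converge. The feedback form of Knispel's optimal strategy cannot be retained either: in Proposition \ref{nofeedback} his first assumption holds, and yet every feedback strategy is strictly suboptimal.

We regard the EBE as a first order equation for the derivative and use a shooting argument. The method is therefore confined to one factor, which is the setting of \cite{K}. The constant $\Lu$ and its companion $\Ll$ below are nonlinear analogues, up to sign, of the generalized principal eigenvalues $\lambda_1''$ and $\lambda_1'$ of Berestycki and Rossi \cite{BR}. For linear operators, Maillard and Tough showed that these agree in the self-adjoint case and may differ otherwise; see the account in \cite{R}. Our Hamiltonian is unbounded in the state and, in general, not convex in the gradient.

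Section \ref{model} describes the model, and Section \ref{dp} sets up the EBE. Section \ref{verif} contains the results that need no condition at infinity. The main theorem is proved in Section \ref{exist}. Section \ref{explicit} gives a formula for linear models and the two counterexamples.

\section{The model and problem formulation}\label{model}

We use the market of \cite{K}. Let $W=(W^1,W^2)$ be a Wiener process on its canonical path space $(\Omega,\mathcal F,(\mathcal F_t),Q_0)$, and let
\[
dS^0_t=S^0_tr(Y_t)\,dt,\qquad dS^1_t=S^1_t\bigl(m(Y_t)\,dt+\sigma\,dW^1_t\bigr),\qquad dY_t=g(Y_t)\,dt+\rho\,dW_t,
\]
where $S^0_0=1$, $Y_0=y_0$ and $\rho=(\rho_1,\rho_2)$. Put $\theta=(m-r)/\sigma$ and $a=\|\rho\|^2$. The standing assumption of \cite{K} is in force throughout.

\begin{assumption}\label{standing}
We have $g',m'\in C^1_b(\R)$, $r\in C_b^2(\R)$, $\inf r>0$, $\sigma>0$ and $a>0$.
\end{assumption}

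Fix a compact convex set $\Gamma\subset\R^4$ containing $0$. The class $\mathcal Q$ consists of the measures $Q^\eta$ with density process
\[
D^\eta=\mathcal E\Bigl(\int_0^\cdot(\eta^{11}_tY_t+\eta^{21}_t)\,dW^1_t+(\eta^{12}_tY_t+\eta^{22}_t)\,dW^2_t\Bigr),
\]
where $\eta=(\eta^{11},\eta^{12},\eta^{21},\eta^{22})$ is progressively measurable and $\Gamma$-valued. The factor drift and the market price of risk associated with $\eta\in\Gamma$ are
\begin{align*}
b(\eta,y)&=g(y)+\rho_1(\eta^{11}y+\eta^{21})+\rho_2(\eta^{12}y+\eta^{22}),\\
s(\eta,y)&=\theta(y)+\eta^{11}y+\eta^{21}.
\end{align*}
Both are affine in $\eta$, and Lipschitz in $y$ uniformly in $\eta$.

A self-financing strategy is admissible if its wealth is nonnegative. The class of these strategies is $\mathcal A$, and we normalize the initial capital to $1$. If $\pi$ is the fraction of wealth in the risky asset, then
\[
dY_t=b(\eta_t,Y_t)\,dt+\rho\,dW^\eta_t,\qquad
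dX^\pi_t=X^\pi_t\bigl(r(Y_t)\,dt+\sigma\pi_t[s(\eta_t,Y_t)\,dt+dW^{1,\eta}_t]\bigr)
\]
for a $Q^\eta$-Wiener process $W^\eta$. To bound expected utility from above for all strategies, it suffices to consider strictly positive wealth: replace $X^\pi$ by $(1-\eps)X^\pi+\eps S^0$ and let $\eps\downarrow0$. We do so without further comment.

Let $V_T(\pi,Q)=E_Q[(X_T^\pi)^\lambda]$. For $\lambda\in(0,1)$ we define
\begin{gather*}
V_T(\pi)=\inf_{Q\in\mathcal Q}V_T(\pi,Q),\qquad V_T^Q=\sup_{\pi\in\mathcal A}V_T(\pi,Q),\qquad V_T=\sup_{\pi\in\mathcal A}V_T(\pi),\\
\Lambda(\lambda)=\sup_{\pi\in\mathcal A}\limsup_{T\uparrow\infty}\frac1T\ln V_T(\pi).
\end{gather*}
For $\lambda<0$ we interchange $\inf$ and $\sup$ and replace $\limsup$ by $\liminf$, as in \cite[Remark 2.1]{K}. In both cases $V_T/\lambda$ is the maximal robust expected utility at time $T$. We write $\Lambda_Q(\lambda)$ for the rate obtained when $\mathcal Q$ is replaced by $\{Q\}$.

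\begin{definition}
A model $Q\in\mathcal Q$ is an \emph{asymptotic worst-case model} if $\Lambda_Q(\lambda)=\Lambda(\lambda)$. A pair $(\pi^*,Q^*)\in\mathcal A\times\mathcal Q$ is an \emph{asymptotic saddle point} with value $\Lambda\in(-\infty,\infty]$ if
\[
\lim_{T\uparrow\infty}\frac1T\ln V_T(\pi^*)=\lim_{T\uparrow\infty}\frac1T\ln V_T^{Q^*}=\Lambda .
\]
\end{definition}

Both $V_T$ and $V_T(\pi^*,Q^*)$ lie between $V_T(\pi^*)$ and $V_T^{Q^*}$. An asymptotic saddle point therefore gives
\begin{equation}\label{all}
\Lambda=\Lambda(\lambda)=\Lambda_{Q^*}(\lambda)=\lim_{T\uparrow\infty}\frac1T\ln V_T=\lim_{T\uparrow\infty}\frac1T\ln V_T(\pi^*,Q^*).
\end{equation}
These are the identities of \cite[Theorem 4.2]{K}.

To treat both signs of $\lambda$ together, we speak of the \emph{maximizer} and the \emph{minimizer} of $V_T(\pi,Q^\eta)$. For $\lambda>0$ the maximizer controls $\pi$ and the minimizer controls $\eta$. For $\lambda<0$ the roles are reversed.

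\section{The dynamic programming approach}\label{dp}

Let $q=\lambda/(1-\lambda)$ and $\hat a=a+q\rho_1^2=\rho_1^2/(1-\lambda)+\rho_2^2>0$. Suppressing the arguments of $b$, $s$ and $r$, we put
\begin{align}
h(\eta,y,p)&=\tfrac a2p^2+bp+\tfrac q2(s+\rho_1p)^2+\lambda r
=\tfrac{\hat a}2p^2+(b+q\rho_1s)p+\tfrac q2s^2+\lambda r,\label{h}\\
G(\pi,\eta,y,p)&=\tfrac a2p^2+bp+\lambda\sigma\pi(s+\rho_1p)-\tfrac12\lambda(1-\lambda)\sigma^2\pi^2+\lambda r.\notag
\end{align}
Completing the square gives
\begin{equation}\label{square}
G=h-\tfrac12\lambda(1-\lambda)\sigma^2(\pi-\hat\pi)^2,\qquad \hat\pi(\eta,y,p)=\frac{s(\eta,y)+\rho_1p}{(1-\lambda)\sigma}.
\end{equation}
Let $H(y,p)$ be the minimum of $h(\cdot,y,p)$ over $\Gamma$ if $\lambda>0$, and the maximum if $\lambda<0$. The EBE for a pair $(c,\varphi)\in\R\times C^2(\R)$ is
\begin{equation}\label{EBE}
\tfrac a2\varphi''(y)+H(y,\varphi'(y))=c,\qquad y\in\R .
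\end{equation}
For $\lambda\in(0,1)$ this is equation (4.1) of \cite{K}, in the form (5.2) given there.

Fix a Borel map $\hat\eta(y,p)$ at which the extremum is attained. A continuous function $p$ defines the \emph{feedback controls}
\[
\eta^p(y)=\hat\eta(y,p(y)),\qquad \pi^p(y)=\hat\pi(\eta^p(y),y,p(y)).
\]
At the point $(y,p(y))$ they satisfy
\begin{equation}\label{saddle}
\lambda^{-1}G(\pi,\eta^p)\le\lambda^{-1}H\le\lambda^{-1}G(\pi^p,\eta)\qquad\text{for all }\pi\in\R,\ \eta\in\Gamma .
\end{equation}
The first inequality follows from \eqref{square}. For the second we argue as in the proof of \cite[Theorem 4.2]{K}. The function $\lambda^{-1}G(\pi^p,\cdot)$ is affine, and by \eqref{square} it is tangent to $\lambda^{-1}h$ at $\eta^p$. Since $\eta^p$ minimizes $\lambda^{-1}h$ on the convex set $\Gamma$, it also minimizes this tangent.

Now let $p$ be locally Lipschitz and $\varphi(y)=\int_{y_0}^yp$. The factor spends no time in Lebesgue null sets, and It\^o's formula applies to $\varphi$. If $X^\pi>0$, it yields
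\begin{equation}\label{ito}
(X_t^\pi)^\lambda e^{\varphi(Y_t)}=\mathcal E\Bigl(\int_0^\cdot\lambda\sigma\pi_u\,dW^{1,\eta}_u+p(Y_u)\rho\,dW_u^\eta\Bigr)_t\exp\Bigl(\int_0^t\Delta_u\,du\Bigr),
\end{equation}
where $\Delta_u=\frac a2p'(Y_u)+G(\pi_u,\eta_u,Y_u,p(Y_u))$.

\begin{lemma}\label{ver}
Let $p$, $\varphi$ and $\Delta$ be as above.
\begin{enumerate}
\item[(i)] If $\Delta\le c$ a.e., then $V_T(\pi,Q^\eta)\le\exp(cT-\inf\varphi)$.
\item[(ii)] If $\Delta\ge c$ a.e.\ and $|\pi_t|+|p(Y_t)|\le C(1+|Y_t|)$, then $V_T(\pi,Q^\eta)\ge\exp(cT-\sup\varphi)$.
\item[(iii)] Suppose that $p$ grows at most linearly and that $\frac a2p'+H(\cdot,p)\ge c$ a.e. If the maximizer uses the feedback control defined by $p$, the bound in (ii) holds for every control of the minimizer.
\end{enumerate}
\end{lemma}

\begin{proof}
The stochastic exponential in \eqref{ito} is a supermartingale, and under the growth condition in (ii) it is a martingale by Lemma \ref{mart}. This proves (i) and (ii). For $\lambda>0$, (iii) follows from (ii) and \eqref{saddle}.

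Let $\lambda<0$, $\eta_t=\eta^p(Y_t)$ and $X^*=X^{\pi^p}$. For this pair $\Delta\ge c$, and the stochastic exponential is the $Q^\eta$-density of a probability measure $\widehat Q$ on $\mathcal F_T$. For any $\pi$,
\[
d(X^\pi/X^*)=(X^\pi/X^*)\,\sigma(\pi-\pi^p)\bigl[(s-\sigma\pi^p)\,dt+dW^{1,\eta}\bigr].
\]
Under $\widehat Q$ the process $W^{1,\eta}$ has drift $\lambda\sigma\pi^p+\rho_1p=\sigma\pi^p-s$. Thus $X^\pi/X^*$ is a $\widehat Q$-supermartingale, and Jensen's inequality gives
\[
V_T(\pi,Q^\eta)\ge e^{cT-\sup\varphi}E_{\widehat Q}[(X_T^\pi/X_T^*)^\lambda]\ge e^{cT-\sup\varphi}.\qedhere
\]
\end{proof}

Upper bounds thus come from functions $\varphi$ that are bounded below, and lower bounds from functions that are bounded above. To produce both, let $p_{c,z}$ be the maximal solution of
\begin{equation}\label{ode}
\tfrac a2p'=c-H(y,p),\qquad p(y_0)=z .
\end{equation}
The function $H$ is continuous and locally Lipschitz in $p$, and for some $\gamma,C>0$
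\begin{equation}\label{growth}
\gamma p^2-C(1+y^2)\le H(y,p)\le C(1+y^2+p^2).
\end{equation}
Hence $p_{c,z}$ can explode only to $-\infty$ on the right of $y_0$, and only to $+\infty$ on the left. We extend it by these values and set $\varphi_{c,z}(y)=\int_{y_0}^yp_{c,z}\in[-\infty,\infty)$. The next lemma uses only the properties of $H$ just listed.

\begin{lemma}\label{odelem}
Let $c$ range over a bounded set, let $K$ be sufficiently large, and put $\ell(y)=K(1+|y-y_0|)$.
\begin{enumerate}
\item[(i)] The solution $p_{c,z}$ explodes on the right if $z\le-K$, and on the left if $z\ge K$. If $|z|<K$, then $|p_{c,z}|<\ell$ on each side without explosion. At an explosion point, $\varphi_{c,z}$ tends to $-\infty$.
\item[(ii)] If $|z|<K$, then $\bar p=\max\{-\ell,\min\{p_{c,z},\ell\}\}$ is locally Lipschitz and satisfies $\frac a2\bar p'+H(\cdot,\bar p)\ge c$ a.e. On a side with explosion, $\bar p=-\sgn(y-y_0)\,\ell$ for large $|y|$.
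\item[(iii)] The function $p_{c,z}$ is nondecreasing in $z$, and $(y-y_0)p_{c,z}(y)$ and $\varphi_{c,z}(y)$ are nondecreasing in $c$. If $c<c'$ and $z'$ is sufficiently close to $z$, then
\[
(y-y_0)\,p_{c,z'}(y)\le(y-y_0)\,p_{c',z}(y)\qquad\text{for }|y-y_0|\ge1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By reflection it suffices to consider $y\ge y_0$. For large $K$, \eqref{growth} gives
\begin{equation}\label{far}
\tfrac2a\bigl(c-H(y,p)\bigr)\le-\gamma p^2/a<-K\qquad\text{if }|p|\ge\ell(y).
\end{equation}
So a solution cannot reach $\ell$ from below. Once it is at or below $-\ell$, it stays below and explodes. Near an explosion point \eqref{growth} gives $(\ln|p|)'\le C'|p|$, so that $\int|p|=\infty$. This proves (i). Part (ii) follows as well, since \eqref{far} is the required inequality for $-\ell$.

The monotonicity in (iii) is the comparison principle for scalar equations. For small $t\in(0,1)$ we have $p_{c,z}(y_0+t)<p_{c',z}(y_0+t)$. This persists if $z$ is replaced on the left by a nearby $z'$, and comparison on $[y_0+t,\infty)$ completes the proof.
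\end{proof}

With $\inf\emptyset=\infty$, define
\begin{equation}\label{constants}
\begin{aligned}
\Lu&=\inf\{c:\ \varphi_{c,z}\text{ is bounded below for some }z\},\\
\Ll&=\sup\{c:\ \varphi_{c,z}\text{ is bounded above for some }z\}.
\end{aligned}
\end{equation}
A function $\varphi_{c,z}$ that is bounded below solves \eqref{EBE} on all of $\R$. So $\Lu$ is the constant of the introduction, and it does not depend on $y_0$. In the definition of $\Ll$, explosion is allowed.

If $\varphi_{c,z}$ is bounded below, then \eqref{saddle} and Lemma \ref{ver}(i) show that the minimizer's feedback control defined by $p_{c,z}$ guarantees
\begin{equation}\label{up}
V_T(\pi,Q)\le Ce^{cT}\qquad\text{for all $T$ and all controls of the maximizer.}
\end{equation}
If $\varphi_{c,z}$ is bounded above, so is the primitive of $\bar p$. By Lemma \ref{ver}(iii), the maximizer's feedback control defined by $\bar p$ then guarantees
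\begin{equation}\label{low}
V_T(\pi,Q)\ge C^{-1}e^{cT}\qquad\text{for all $T$ and all controls of the minimizer.}
\end{equation}
Playing these controls against each other gives $\Ll\le\Lu$. Moreover $\Ll>-\infty$, because by \eqref{growth} the solution $p_{c,0}$ explodes on both sides when $-c$ is large.

\begin{lemma}\label{slope}
Let $I(c)$ be the set of $z$ for which $\varphi_{c,z}$ is bounded below, and let $I^+(c)\subset I(c)$ be the set of $z$ with $yp_{c,z}(y)>0$ for all large $|y|$. If $c_0\in\R$ and $I(c)\neq\emptyset$ for all $c>c_0$, then these sets have a common point $z^*$, and $\varphi_{c_0,z^*}$ solves \eqref{EBE} on $\R$ with constant $c_0$. The same holds for the sets $I^+(c)$.
\end{lemma}

\begin{proof}
By Lemma \ref{odelem}(i) and (iii), $I(c)$ is bounded and its closure lies in $I(c')$ for $c'>c$. The same is true of $I^+$. Compactness gives $z^*$. The bound $|p_{c,z^*}|<\ell$ is uniform in $c\in(c_0,c_0+1)$, so by continuous dependence on $c$ the solution $p_{c_0,z^*}$ does not explode.
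\end{proof}

\section{Verification theorems}\label{verif}

Nothing beyond Assumption \ref{standing} is assumed in the following two theorems. We first attain the limiting rates in \eqref{up} and \eqref{low}. The minimizer does so by switching between feedback controls at sparse times. The maximizer mixes them, a device familiar from universal portfolios \cite{C}. We use the weights $w_n=n^{-4}/\sum_{k\ge1}k^{-4}$. By Lemma \ref{mix}, mixtures of wealth processes with these weights are admissible, and mixtures of models belong to $\mathcal Q$.

\begin{theorem}\label{bracket}
Let $\lambda<1$, $\lambda\ne0$. The maximizer and the minimizer have controls that guarantee, respectively,
\[
\liminf_{T\uparrow\infty}\frac1T\ln\inf V_T(\pi,Q)\ge\Ll,\qquad \limsup_{T\uparrow\infty}\frac1T\ln\sup V_T(\pi,Q)\le\Lu,
\]
where the infimum and the supremum run over the opponent's controls. If $\Ll=\Lu$, these two controls form an asymptotic saddle point with value $\Lu$.
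\end{theorem}

\begin{proof}
(1) Choose $c_n\to\Ll$ and feedback controls satisfying \eqref{low} with constants $c_n$ and $C_n$. If $\lambda>0$, mix the corresponding wealth processes. If $\lambda<0$, mix the corresponding models. For every $n$ the mixture guarantees $V_T(\pi,Q)\ge w_nC_n^{-1}e^{c_nT}$; in the first case we use $w_n^\lambda\ge w_n$. This proves the first inequality.

(2) Assume $\Lu<\infty$, let $c_n$ decrease strictly to $\Lu$, and take $z^*$ from Lemma \ref{slope}. The functions $\varphi_n=\varphi_{c_n,z^*}$ are nonincreasing in $n$, and $k_n=-\inf\varphi_n$ is finite. Choose $0=T_1<T_2<\cdots$ with $T_n\ge n(1+k_n)$ for $n\ge2$, and put $n(t)=n$ on $[T_n,T_{n+1})$. On this interval let the minimizer use the feedback control defined by $\varphi_n'$. Apply \eqref{ito} on each interval, and use \eqref{saddle} and $\varphi_{n+1}\le\varphi_n$. It follows that, for every control of the opponent,
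\[
(X_t^\pi)^\lambda\exp\Bigl(\varphi_{n(t)}(Y_t)-\int_0^tc_{n(u)}\,du\Bigr)
\]
is dominated by the stochastic exponential of a local martingale. Hence
\[
\ln V_T(\pi,Q)\le k_{n(T)}+\int_0^Tc_{n(u)}\,du=(\Lu+o(1))T .
\]
This is the second inequality. The last assertion follows because the value of $V_T(\pi,Q)$ at the two controls lies between the infimum and the supremum.
\end{proof}

The constant $\Lu$ has an exact meaning even when it differs from $\Ll$.

\begin{theorem}\label{general}
Let $\lambda\in(0,1)$.
\begin{enumerate}
\item[(i)] We have $\Lambda(\lambda)=\limsup_{T}\frac1T\ln V_T$, and the supremum defining $\Lambda(\lambda)$ is attained.
\item[(ii)] There is $\pi^\sharp\in\mathcal A$ with $\limsup_T\frac1T\ln V_T(\pi^\sharp,Q)\ge\Lu$ for every $Q\in\mathcal Q$. Consequently
\[
\min_{Q\in\mathcal Q}\Lambda_Q(\lambda)=\Lu,
\]
and an asymptotic worst-case model exists if and only if $\Lambda(\lambda)=\Lu$.
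\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $\pi^n$ with $V_n(\pi^n)\ge\min\{V_n/2,e^{n^2}\}$. The mixture $\pi$ satisfies $V_n(\pi)\ge w_n^\lambda V_n(\pi^n)$. Since $r>0$, the function $T\mapsto V_T$ is nondecreasing and at least $1$. Its upper growth rate is thus attained along the integers, and (i) follows.

(2) The riskless strategy and \eqref{up} show that $\Lu>0$. Choose $0<c_j<\Lu$ with $c_j\uparrow\Lu$, and consider
\[
Z_\pm=\Bigl\{z:\ \inf_{\pm(y-y_0)\ge0}\varphi_{c_j,z}(y)<-j\Bigr\}.
\]
Both sets are nonempty and open, by Lemma \ref{odelem}(i) and continuous dependence on $z$. They cover $\R$ because $c_j<\Lu$, and so they intersect. We obtain a solution $\varphi_j$ of the EBE with constant $c_j$ on a compact interval around $y_0$, with $\varphi_j(y_0)=0$ and $\varphi_j=-j$ at both endpoints.

Let $\tau$ be the exit time of $Y$ from this interval. Let $\pi^j$ follow the feedback control defined by $\varphi_j'$ until $\tau$ and hold only $S^0$ afterwards, and write $X^j$ for its wealth. Up to $\tau$ the integrands in \eqref{ito} are bounded. With \eqref{saddle} we get, for every $Q\in\mathcal Q$,
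\begin{equation}\label{stop}
1\le e^{-j}E_Q[(X^j_\tau)^\lambda e^{-c_j\tau};\tau\le T]+e^{\max\varphi_j}e^{-c_jT}V_T(\pi^j,Q).
\end{equation}

(3) Let $\pi^\sharp$ be the mixture of the $\pi^j$, and suppose that the first claim in (ii) fails for some $Q$. Then there are $0<c<c'<\Lu$ and an integer $n_0$ such that $V_T(\pi^\sharp,Q)\le e^{cT}$ for $T\ge n_0$. Hence $V_T(\pi^j,Q)\le w_j^{-\lambda}e^{cT}$ for these $T$. If $c_j\ge c'$, the last term in \eqref{stop} vanishes as $T\uparrow\infty$. Since $X^j_\tau\le X^j_n$ on $\{\tau\le n\}$, it follows that
\[
1\le e^{-j}w_j^{-\lambda}\Bigl(e^{cn_0}+\sum_{n>n_0}e^{-c'(n-1)}e^{cn}\Bigr).
\]
This is impossible for large $j$. Thus $\Lambda_Q(\lambda)\ge\Lu$ for all $Q$, and Theorem \ref{bracket} supplies a model for which equality holds.
\end{proof}

We also record when the feedback strategy of \cite{K} attains the constant in the EBE. Assumption 4.2 of \cite{K} requires $y\tilde\kappa(\eta,y)\le-C_4y^2+C_5$, with $C_4>0$, for the function $\tilde\kappa$ below. A sign condition is enough.

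\begin{proposition}\label{feedback}
Let $\lambda\in(0,1)$, let $(c,\varphi)$ solve \eqref{EBE}, and put $p=\varphi'$ and $\tilde\kappa(\eta,y)=b(\eta,y)+ap(y)+\lambda\sigma\rho_1\pi^p(y)$. If
\[
\limsup_{|y|\to\infty}\ \max_{\eta\in\Gamma}\ \sgn(y)\,\tilde\kappa(\eta,y)\le0,
\]
then $\liminf_T\frac1T\ln V_T(\pi^p)\ge c$.
\end{proposition}

\begin{proof}
By Lemma \ref{odelem}(i), $p$ and $\pi^p$ grow at most linearly. Choose a continuous $k\ge0$, vanishing at infinity, with $\sgn(y-y_0)\tilde\kappa(\eta,y)\le k(y)$ for all $\eta$ and $y$. For $\delta>0$ let $d$ solve
\[
\tfrac a2d'+\tfrac a2d^2-k|d|=-\delta,\qquad d(y_0)=0 .
\]
Then $(y-y_0)d(y)\le0$. Where $k^2\le a\delta/2$ we have $\frac a2d'\le-\frac\delta2-\frac a4d^2$, so $d$ explodes on both sides. Let $\bar d$ be its truncation from Lemma \ref{odelem}(ii), with $K$ so large that the primitive of $p+\bar d$ is bounded above. By \eqref{saddle},
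\[
G(\pi^p,\eta,y,p+\bar d)=G(\pi^p,\eta,y,p)+\tilde\kappa\bar d+\tfrac a2\bar d^2\ge H(y,p)-k|\bar d|+\tfrac a2\bar d^2 .
\]
Lemma \ref{ver}(ii) therefore applies to the function $p+\bar d$ and the strategy $\pi^p$, with constant $c-\delta$, in every model.
\end{proof}

\section{Existence of a solution and of a saddle point}\label{exist}

We now close the gap between $\Ll$ and $\Lu$ under a condition on the coefficients.

\begin{assumption}\label{tail}
At each of the two ends $y\to+\infty$ and $y\to-\infty$, at least one of the following holds. The choice may depend on the end.
\begin{enumerate}
\item[(L)] The function $H(y,0)=\lambda r(y)+\frac q2\min_{\eta\in\Gamma}s(\eta,y)^2$ has a limit in $[-\infty,\infty]$.
\item[(D)] $\min_{\eta\in\Gamma}\max\{-\sgn(y)\,b(\eta,y),\,|s(\eta,y)|\}\to\infty$.
\end{enumerate}
\end{assumption}

Condition (L) places no restriction on the factor drift. Condition (D) resembles detectability in linear control: far out, a model that is not strongly mean reverting must offer a large market price of risk. It is close in spirit to the structural hypothesis of \cite{AP}.

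\begin{theorem}\label{main}
Let $\lambda<1$, $\lambda\ne0$, and let Assumption \ref{tail} hold.
\begin{enumerate}
\item[(i)] We have $\Ll=\Lu$, and there is an asymptotic saddle point with this value. Thus \eqref{all} holds, and in particular
\[
\Lambda(\lambda)=\lim_{T\uparrow\infty}\frac1T\ln V_T=\inf\{c:\ \text{\eqref{EBE} has a solution that is bounded below}\}.
\]
The rates that either player can guarantee with feedback controls approach this value.
\item[(ii)] If $\Lambda(\lambda)<\infty$, then \eqref{EBE} has a solution $\varphi\in C^2(\R)$ with $c=\Lambda(\lambda)$, and $\varphi'$ grows at most linearly.
\item[(iii)] If in addition $\lambda\in(0,1)$ and (D) holds at both ends, then $\varphi$ can be chosen so that the model in the saddle point may be taken to be the feedback model $\eta_t=\eta^{\varphi'}(Y_t)$.
\end{enumerate}
\end{theorem}

Under (D), the proof rests on the following description of the distant points at which a relevant solution of \eqref{ode} has the wrong sign. Call a function \emph{frequently positive} if it is positive at arbitrarily large $y$. Every statement about $+\infty$ has a mirror image at $-\infty$, obtained by replacing $Y$ with $-Y$.

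\begin{lemma}\label{key}
Let (D) hold at $+\infty$. Suppose that $p=p_{c,z}$ is finite on $[y_0,\infty)$ and that $p_{c',z}$ is frequently positive for every $c'>c$. Then for each $\delta>0$ and all sufficiently large $y$ with $p(y)\le0$ we have $H(y,0)\le c+\delta$. If $\lambda\in(0,1)$, these points even satisfy
\begin{equation}\label{fine}
p(y)\ge-\delta\qquad\text{and}\qquad h(\eta^p(y),y,0)\le c+\delta .
\end{equation}
\end{lemma}

\begin{proof}
Steps (1)--(3) concern $\lambda\in(0,1)$. Put $C_0=1+q|\rho_1|$.

(1) We construct a lower barrier for $p$. The number $\max\{-b,|s|\}$ is the maximum of $\alpha b+\beta s$ over $(\alpha,\beta)$ in the triangle with vertices $(-1,0)$ and $(0,\pm1)$. Since $b$ and $s$ are affine on the compact convex set $\Gamma$, the minimax theorem and (D) give numbers $\alpha_j\in[-1,0]$ such that
\[
\min_{\eta\in\Gamma}\{\alpha_jb(\eta,j)+|s(\eta,j)|\}\to\infty\qquad\text{as }j\to\infty\text{ in }\mathbb N .
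\]
Let $\alpha(\cdot)$ interpolate the $\alpha_j$ linearly. It is $1$-Lipschitz with values in $[-1,0]$. As $b$ and $s$ are uniformly Lipschitz in $y$,
\[
\mu(y):=\min_{\eta\in\Gamma}\{\alpha(y)b(\eta,y)+|s(\eta,y)|\}\to\infty .
\]
For $\eps\in(0,1]$, \eqref{h} yields
\[
h(\eta,y,\eps\alpha(y))\ge\eps\mu(y)-C_0|s|+\tfrac q2s^2\ge\eps\mu(y)-C_0^2/(2q).
\]
Hence there is $y_\eps$ such that, beyond $y_\eps$, every solution of \eqref{ode} with constant at most $c+1$ has slope less than $-1$ where it meets $\eps\alpha$. Once at or below $\eps\alpha\le0$, such a solution stays there. It follows that $p_{c',z}>\eps\alpha$ on $[y_\eps,\infty)$ for $c<c'<c+1$. Letting $c'\downarrow c$, we get
\begin{equation}\label{barrier}
p\ge\eps\alpha\ge-\eps\qquad\text{on }[y_\eps,\infty).
\end{equation}

(2) Between the barrier and zero, $h$ is almost nonincreasing in $p$. Indeed, let $\mu(y)\ge0$ and $\eps\alpha(y)\le p_1\le p_2\le0$. Then $p_1-p_2=\vartheta\eps\alpha(y)$ for some $\vartheta\in[0,1]$, so that $b(p_1-p_2)\ge-\eps|s|$. Since $p_1^2\ge p_2^2$, \eqref{h} gives
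\[
h(\eta,y,p_2)\le h(\eta,y,p_1)+\eps C_0|s(\eta,y)|.
\]
Taking $p_2=0$ and using $h(\eta,y,0)\ge\frac q2s^2$, we find a constant $S$, independent of $\eps$, $\eta$ and $y$, such that
\begin{equation}\label{almost}
h(\eta,y,p_1)\le c+a\ \Longrightarrow\ |s(\eta,y)|\le S\ \text{ and }\ h(\eta,y,p_2)\le h(\eta,y,p_1)+\eps C_0S .
\end{equation}

(3) Fix $t\in(0,1)$ and put $\eps=t^2$. Let $y\ge y_\eps$ be so large that $\mu\ge0$ on $[y,\infty)$, and suppose that $p(y)\le0$. There is a first point $y'\in[y,y+t]$ with $p'(y')\ge-t$, since otherwise $p(y+t)<-\eps$, contrary to \eqref{barrier}. At this point
\[
\eps\alpha(y')\le p(y')\le p(y)\le0\qquad\text{and}\qquad H(y',p(y'))\le c+at/2 .
\]
For $\eta'=\eta^p(y')$, \eqref{almost} gives $|s(\eta',y')|\le S$ and $h(\eta',y',p(y))\le c+at/2+t^2C_0S$. Now $|p(y)|\le1$, and $b$, $s$ and $r$ are Lipschitz. Therefore
\[
H(y,p(y))\le h(\eta',y,p(y))\le c+Ct,
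\]
with $C$ independent of $y$ and $t$. If $Ct\le a$, a second application of \eqref{almost} gives $h(\eta^p(y),y,0)\le c+Ct+t^2C_0S$. For small $t$, this and \eqref{barrier} prove \eqref{fine}, and hence also $H(y,0)\le c+\delta$.

(4) Let $\lambda<0$. Suppose that $p(y)\le0$ and $H(y,0)>c+\delta$ at arbitrarily large $y$, and choose $\eta=\eta(y)$ with $h(\eta,y,0)=H(y,0)$. As $q<0$, the numbers $s(\eta,y)$ are bounded, so (D) forces $b(\eta,y)\to-\infty$. By the Lipschitz bounds there is $t>0$, independent of $y$, such that on $[y,y+t]$
\[
h(\eta,\cdot,0)\ge c+\delta/2\qquad\text{and}\qquad b(\eta,\cdot)+q\rho_1s(\eta,\cdot)\le-M_y,
\]
where $M_y\to\infty$. Since $H\ge h(\eta,\cdot,\cdot)$, the function $v=-p$ stays nonnegative on this interval and satisfies $av'\ge\delta+2M_yv+\hat av^2$. Thus
\[
t\le\int_0^\infty\frac{a\,dv}{\delta+2M_yv+\hat av^2}.
\]
The right-hand side tends to $0$, a contradiction.
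\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) We claim that if $p_{c,z}$ is frequently positive and $c'>c$, then $p_{c',z}(y)>0$ for all large $y$.

Under (L), choose $c''\in(c,c')$ different from $\lim_{y\to\infty}H(y,0)$. At a zero $y$ of $p_{c'',z}$ the derivative equals $\frac2a(c''-H(y,0))$, and this has a fixed strict sign for large $y$. So $p_{c'',z}$ has at most one zero far out. Being frequently positive, it is eventually positive, and so is $p_{c',z}\ge p_{c'',z}$.

Under (D), a large zero $y$ of $p_{c',z}$ satisfies $p_{c,z}(y)\le0$. By Lemma \ref{key}, $H(y,0)<c'$. Again the derivative has a fixed strict sign at all large zeros, and the claim follows.

(2) If $\Ll=\infty$, then $\Ll=\Lu$. Otherwise let $c>\Ll$, and put
\[
Z_+=\{z:\ p_{c,z}\le0\text{ near }+\infty\},\qquad Z_-=\{z:\ p_{c,z}\ge0\text{ near }-\infty\}.
\]
By Lemma \ref{odelem}, $Z_+$ is a nonempty interval unbounded below, and $Z_-$ is a nonempty interval unbounded above. They are disjoint, since a common point would make $\varphi_{c,z}$ bounded above. Let $z=\sup Z_+\in\R$. Then $z'\notin Z_+$ for $z'>z$, and $z'\notin Z_-$ for $z'<z$. By Lemma \ref{odelem}(iii), for each $c'>c$ the function $p_{c',z}$ is positive at arbitrarily large $y$ and negative at arbitrarily large $-y$. Step (1) and its mirror image give $z\in I^+(c'')$ for all $c''>c'$.

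Thus $I^+(c)\ne\emptyset$ for every $c>\Ll$, and so $\Lu=\Ll$. Theorem \ref{bracket}, \eqref{up} and \eqref{low} now give (i). If $\Lu<\infty$, Lemma \ref{slope} gives $z^*\in\bigcap_{c>\Lu}I^+(c)$. By that lemma and Lemma \ref{odelem}(i), the function $\varphi=\varphi_{\Lu,z^*}$ has the properties stated in (ii).

(3) For (iii), let $c=\Lu$ and $p=p_{c,z^*}$. The function $\varphi$ need not be bounded below, so we modify it while keeping the control $\eta^p$ fixed. Let $\delta>0$. By Lemma \ref{key} there is $R>|y_0|$ such that \eqref{fine} holds at all $y\ge R$ with $p(y)\le0$. On $[R,\infty)$ put
\[
\chi(y)=(R+1-y)^+,\qquad \tilde p=p^+-\chi p^- .
\]
Make the mirrored modification near $-\infty$, and let $\tilde p=p$ in between. Then $\tilde p$ is locally Lipschitz and $y\tilde p(y)\ge0$ for large $|y|$, so its primitive is bounded below.

On $\{y>R:\ p(y)<0\}$ we have $\tilde p=\chi p$. Convexity of $h$ in $p$ and \eqref{fine} give, a.e.\ on this set,
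\begin{align*}
\tfrac a2\tilde p'+h(\eta^p,y,\tilde p)&\le\chi\bigl[\tfrac a2p'+h(\eta^p,y,p)\bigr]+(1-\chi)h(\eta^p,y,0)+\tfrac a2|p|\\
&\le c+(1+\tfrac a2)\delta .
\end{align*}
The same holds on the mirrored set. Elsewhere $\tilde p=p$, and the left-hand side equals $c$ a.e. Since $G\le h$, Lemma \ref{ver}(i) gives $V_T^{Q^*}\le C_\delta e^{(c+(1+a/2)\delta)T}$ for the model $Q^*$ defined by $\eta^p$. This model does not depend on $\delta$, so it can replace the minimizer's control in Theorem \ref{bracket}.
\end{proof}

The next proposition describes the scope of the theorem.

\begin{proposition}\label{scope}
Assumption \ref{tail} holds in each of the following cases.
\begin{enumerate}
\item[(a)] The rate $r$ is constant and $m$ is affine, while $g$ and $\Gamma$ are arbitrary.
\item[(b)] $\max_{\eta\in\Gamma}\sgn(y)b(\eta,y)\to-\infty$ as $|y|\to\infty$, while $m$ and $r$ are arbitrary.
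\item[(c)] $\lambda\in(0,1)$ and Assumption 4.1 of \cite{K} holds. That is, \eqref{EBE} has a solution $\varphi$ that is bounded below or has a bounded derivative, and $\kappa=b+q\rho_1s+\hat a\varphi'$ satisfies $y\kappa(\eta,y)\le-C_2y^2+C_3$ on $\Gamma\times\R$, with $C_2>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), $\min_\eta|s|=\max\{0,\min_\eta s,-\max_\eta s\}$. The last two entries are concave in $y$, so they have limits in $[-\infty,\infty]$ at both ends. This gives (L). Case (b) clearly implies (D).

In case (c), let $y$ be large, so that $\kappa\le-ky$ with $k=C_2/2$, and put $\eps=k/(2\hat a)$. We claim that $\varphi'(y)>-\eps y$ for large $y$. This is clear if $\varphi'$ is bounded. Otherwise note that $\kappa=\partial_ph(\eta,y,\varphi'(y))$. At a large $y$ with $\varphi'(y)=-\eps y$ we thus have, for all $\eta$,
\[
h(\eta,y,\varphi'(y))=h(\eta,y,0)-\kappa\eps y-\tfrac{\hat a}2\eps^2y^2\ge\tfrac34k\eps y^2,
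\]
and therefore $\varphi''(y)<-\eps$. If $\varphi'(y)\le-\eps y$ at one large $y$, this would persist, and $\varphi$ would not be bounded below. The claim follows. It gives $b+q\rho_1s\le-ky/2$ for all $\eta$ and all large $y$, which implies (D) at $+\infty$. The other end is symmetric.
\end{proof}

\begin{remark}
In case (b), and for $\lambda\in(0,1)$, the rate $\Lambda(\lambda)$ is simply the least $c$ for which \eqref{EBE} has any solution, and it is infinite if there is none. To see this, take $\alpha\equiv-1$ in the proof of Lemma \ref{key}. Since $h\ge\frac a2p^2+bp$, a solution of \eqref{ode} with $p(y)\le-\eps$ at a large $y$ satisfies $p'\le-p^2$ from there on and explodes. So every solution on $\R$ obeys \eqref{barrier}, and hence \eqref{fine}. Step (3) of the proof of Theorem \ref{main} then gives $\Lambda(\lambda)\le c$, and part (ii) of the theorem gives the converse.
\end{remark}

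\section{Explicit results and counterexamples}\label{explicit}

Throughout this section $\lambda\in(0,1)$.

\subsection{Linear models with arbitrary uncertainty}

Let $r$ be constant, and suppose that $b(\eta,y)=b_1(\eta)y$ and $s(\eta,y)=s_1(\eta)y$. No sign is imposed on $b_1$. Put
\[
\Phi(A)=\min_{\eta\in\Gamma}\bigl\{\tfrac a2A^2+b_1(\eta)A+\tfrac q2(s_1(\eta)+\rho_1A)^2\bigr\},\qquad A_0=\inf\{A\ge0:\ \Phi(A)\le0\}.
\]

\begin{proposition}\label{linear}
There is an asymptotic saddle point, and $\Lambda(\lambda)=\lambda r+\frac a2A_0\in(0,\infty]$.
\end{proposition}

\begin{proof}
Theorem \ref{main} applies by Proposition \ref{scope}(a). As $\Lu$ does not depend on $y_0$, we may take $y_0=0$. Note that $H(y,Ay)=\lambda r+\Phi(A)y^2$ and $\Phi(0)\ge0$. If $A_0<\infty$, then $\Phi(A_0)=0$, and $\varphi=A_0y^2/2$ shows that $\Lu\le\lambda r+aA_0/2$.

If $A_0=0$, the riskless strategy gives the reverse inequality. Otherwise let $0<A<A_0$ and $c=\lambda r+aA/2$, so that $\Phi\ge\gamma'>0$ on $[0,A]$. By comparison, $p=p_{c,0}$ satisfies $p(y)\le Ay$ for $y\ge0$. Wherever $p(y)\ge0$ we thus have $p'(y)\le A-2\gamma'y^2/a$. So $p$ is eventually negative. Since $p$ is odd, $\varphi_{c,0}$ is bounded above, and $c\le\Ll$.
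\end{proof}

\subsection{A model without an optimal feedback strategy}

For strongly negative $\lambda$, the strategy given by the EBE is known to fail even without ambiguity \cite{FS}. With ambiguity, all feedback strategies can fail already for $\lambda=1/2$. Take a constant $r$ and
\[
\lambda=\tfrac12,\quad \sigma=\rho_1=\rho_2=1,\quad g(y)=-33y,\quad \theta(y)=7y,\quad \Gamma=\{\tau(-3,28,0,0):\ \tau\in[0,1]\}.
\]
Then $a=2$, $q=1$, $b=(25\tau-33)y$ and $s=(7-3\tau)y$. Every model has a rate of mean reversion of at least $8$.

\begin{proposition}\label{nofeedback}
This model satisfies Assumption 4.1 of \cite{K}, and $\Lambda(\frac12)=\frac r2+1$. Every strategy $\pi_t=\pi(Y_t)$ with a Borel function $\pi$ and positive wealth satisfies
\[
\limsup_{T\uparrow\infty}\frac1T\ln V_T(\pi)<\Lambda(\tfrac12).
\]
\end{proposition}

\begin{proof}
Expanding \eqref{h} around $p=y$ gives
\begin{equation}\label{expand}
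h(\tau,y,y+d)=\tfrac r2+(\tau+\tfrac92\tau^2)y^2+(22\tau-23)yd+\tfrac32d^2 .
\end{equation}
So $\Phi>0$ on $[0,1)$ and $\Phi(1)=0$, and Proposition \ref{linear} gives the rate. The solution $\varphi=y^2/2$ is bounded below and has $\kappa=(22\tau-23)y$. Thus Assumption 4.1 of \cite{K} holds. The associated feedback strategy is $16y$.

(1) Suppose that $\pi(y)=16y$ a.e. In the model $\tau\equiv1$ we have $G(16y,1,y,0)=\frac r2+32y^2-32y^2$. Lemma \ref{ver}(i) with $p=0$ gives $V_T(\pi)\le e^{rT/2}$.

(2) Otherwise $|\pi(y)-16y|\ge\gamma'>0$ on a set $\Xi$ of positive Lebesgue measure. Let $1/C$ be the mass of $\Xi$ under the normal law $N(0,1/23)$, and put
\[
d(y)=e^{23y^2/2}\int_{-\infty}^y(C1_\Xi(x)-1)e^{-23x^2/2}\,dx .
\]
The integral over $\R$ vanishes, so $d$ is bounded. It is locally Lipschitz, with $d'-23yd=C1_\Xi-1$ a.e. The primitive of $p=y+\eps d$ is bounded below. In the model $\tau\equiv0$, \eqref{square} and \eqref{expand} give
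\[
p'+G(\pi,0,y,p)=\tfrac r2+1+\eps(C1_\Xi-1)+\tfrac32\eps^2d^2-\tfrac18(\pi-16y-2\eps d)^2 .
\]
For small $\eps>0$ this is at most $\frac r2+1-\frac\eps2$, both on and off $\Xi$. Lemma \ref{ver}(i) completes the proof.
\end{proof}

\subsection{A model without an asymptotic worst case}

We finally show that Assumption \ref{tail} cannot be dropped from Theorem \ref{main}, and that the divergence in (D) cannot be replaced by a large lower bound. The reason is that the infimum in \eqref{intro} is taken separately for each horizon. A model chosen for one horizon can avoid having the factor inside a profitable stretch at that time. A single model cannot do this for all horizons.

\begin{proposition}\label{nogo}
Let $\lambda\in(0,1)$ and $M>1$. There is a market with bounded $g$, $m$ and $r$ that satisfies Assumption \ref{standing}, has $\sgn(y)b(\eta,y)\le1-M$ for all $\eta\in\Gamma$ and $|y|\ge1$, and for which
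\[
\liminf_{T\uparrow\infty}\frac1T\ln V_T<\limsup_{T\uparrow\infty}\frac1T\ln V_T=\Lambda(\lambda)<\min_{Q\in\mathcal Q}\Lambda_Q(\lambda).
\]
\end{proposition}

\begin{proof}
Let $\sigma=\rho_1=\rho_2=1$, $y_0=0$, $\Gamma=\{(0,0,0)\}\times[-1,1]$ and $\theta\equiv(M+2)/q$. Take a smooth $g$ with $|g|\le M$, $g=M$ on $(-\infty,-1]$ and $g=-M$ on $[0,\infty)$. Then
\[
b+q\rho_1s=2+\eta^{22}+k(y),
\]
where $k=g+M$ takes values in $[0,2M]$ and vanishes on $[0,\infty)$.

Fix $1<t_1<t_2<3$ and $\psi\in C_c^\infty((1,3))$ with $|\psi'|\le1$, $\psi'\ge0$ on $[1,t_1]$ and $\psi(t_1)>0>\psi(t_2)$. For $\eps\in(0,1)$ define
\[
R_n=\eps^{-1}9^{n^2},\qquad F(y)=\sum_{n\ge1}R_n\psi(y/R_n),\qquad f=F',\qquad r=2+\eps f,
\]
and $m=r+\theta$. Then $|f|\le1$ and $|f'|\le C\eps$, and Assumption \ref{standing} holds. Here and below $C$ is independent of $\eps$ and $T$. Put $c_0=2\lambda+q\theta^2/2$.

(1) For $v\in\{1,3\}$ let $Q_v$ be the model with $\eta^{22}\equiv v-2$. With $Z=\mathcal E(-\theta W^1)$, the process $ZX^\pi/S^0$ is a $Q_v$-supermartingale. H\"older's inequality gives
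\[
V_T\le V_T^{Q_v}\le E_{Q_v}[(S_T^0/Z_T)^q]^{1-\lambda}=e^{c_0T}E_{\widehat Q}\Bigl[e^{q\eps\int_0^Tf(Y_t)dt}\Bigr]^{1-\lambda},
\]
where $d\widehat Q/dQ_v=\mathcal E(q\theta W^1)_T$. Under $\widehat Q$ we have $Y_t=vt+\int_0^tk(Y_u)\,du+B_t$, for a Brownian motion $B$ with variance $2t$. Let $B^*=\max_{t\le T}|B_t|$. If $Y_t<0$, then $t\le B^*$. Hence $|Y_T-vT|\le(2M+1)B^*$. Since $kf=0$ and $F$ is $1$-Lipschitz, It\^o's formula for $F$ gives
\[
v\int_0^Tf(Y_t)\,dt\le F(vT)+(2M+1)B^*+C\eps T-\int_0^Tf(Y_t)\,dB_t .
\]
For $u\ge0$ we have $E_{\widehat Q}[e^{uB^*}]\le4e^{u^2T}$ and $E_{\widehat Q}[e^{-u\int_0^Tf\,dB}]\le e^{u^2T}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{horizon}
\ln V_T\le c_0T+\lambda\eps F(vT)/v+C\eps^2T+\ln2,\qquad v\in\{1,3\}.
\end{equation}
The function $F$ vanishes outside the intervals $(R_n,3R_n)$, and $R_{n+1}\ge9R_n$. So for each $T$ one of $F(T)$ and $F(3T)$ is zero. Using this, and then \eqref{horizon} with $v=1$ and $T=t_2R_n$, we obtain
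\begin{equation}\label{e1}
\limsup_{T\uparrow\infty}\frac{\ln V_T}T\le c_0+C\eps^2,\qquad \liminf_{T\uparrow\infty}\frac{\ln V_T}T\le c_0+\lambda\eps\frac{\psi(t_2)}{t_2}+C\eps^2 .
\end{equation}

(2) Let $\pi\equiv\theta/(1-\lambda)$. By \eqref{ito} with $p=0$ and Jensen's inequality,
\[
\ln V_T(\pi,Q^\eta)\ge c_0T-\lambda\eps\int_0^TE_{\widehat Q}|f(Y_t)|\,dt,
\]
where now $d\widehat Q/dQ^\eta=\mathcal E(q\theta W^1)_T$. Under this measure $t+B_t\le Y_t\le(3+2M)t+B_t$, with $B$ as before. Let $T=\sqrt{R_nR_{n+1}}$ and fix $\delta\in(0,1)$. Chebyshev's inequality shows that $\widehat Q[3R_n\le Y_t\le R_{n+1}]\to1$ as $n\to\infty$, uniformly in $\eta$ and in $t\in[\delta T,T]$. As $f$ vanishes on $[3R_n,R_{n+1}]$ and $\delta$ is arbitrary,
\begin{equation}\label{e2}
\limsup_{T\uparrow\infty}\frac1T\ln V_T\ge c_0 .
\end{equation}

(3) Let $\varphi$ be bounded below and solve \eqref{EBE} with $c=c_0+\delta$, $\delta>0$, and $\varphi(0)=0$. On $[0,\infty)$ its derivative $p$ satisfies
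\[
p'=\delta-\lambda\eps f-\tfrac{\hat a}2p^2-3p+2p^+ .
\]
Since $p$ does not explode, it is bounded below there. Also $(p^+)'\le\delta+\lambda\eps f^--p^+$ a.e., and so $\int_0^yp^+\le\delta y+\lambda\eps\int_0^yf^-+p^+(0)$. Integrating the equation for $p$, we get
\[
3\varphi(y)\le3\delta y-\lambda\eps F(y)+2\lambda\eps\int_0^yf^-+O(1).
\]
At $y=t_1R_n$ we have $F(y)=R_n\psi(t_1)$ and $\int_0^yf^-\le3R_{n-1}=o(R_n)$. As $\varphi$ is bounded below, $3\delta t_1\ge\lambda\eps\psi(t_1)$. By Lemma \ref{odelem}(iii), every $c>\Lu$ admits a solution that is bounded below. Therefore
\begin{equation}\label{e3}
\Lu\ge c_0+\lambda\eps\psi(t_1)/(3t_1).
\end{equation}
For small $\eps$, the proposition follows from \eqref{e1}--\eqref{e3} and Theorem \ref{general}.
\end{proof}

\appendix
\section{Appendix}

We collect two standard facts that were used above.

\begin{lemma}\label{mart}
If $\zeta$ is progressively measurable and $\|\zeta_t\|\le C(1+|Y_t|)$, then $\mathcal E(\int_0^\cdot\zeta\,dW^\eta)$ is a $Q^\eta$-martingale.
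\end{lemma}

\begin{proof}
Gronwall's inequality gives $\max_{t\le T}|Y_t|\le C_T(1+\max_{t\le T}\|W_t^\eta\|)$. So Novikov's condition holds on all sufficiently short subintervals of $[0,T]$. This implies the martingale property; see \cite[Corollary 3.5.14]{KS}.
\end{proof}

\begin{lemma}\label{mix}
If $\pi^n\in\mathcal A$ for all $n$, then $\sum_nw_nX^{\pi^n}$ is the wealth of an admissible strategy. If $Q^{\eta^n}\in\mathcal Q$ for all $n$, then $\sum_nw_nQ^{\eta^n}\in\mathcal Q$.
\end{lemma}

\begin{proof}
Let $N^n=1+\int_0^\cdot\zeta^n\,dB$ be nonnegative integrals with respect to a Brownian motion $B$. The probability that $\max_{t\le T}N^n_t>n^2$ is at most $n^{-2}$. By the Borel--Cantelli lemma, $N=\sum_nw_nN^n$ converges a.s.\ uniformly on $[0,T]$. Continuous local martingales starting at $0$ tend to $0$ uniformly in probability if and only if their quadratic variations tend to $0$ in probability \cite[Proposition 17.6]{Ka}. Hence $\sum_nw_n\zeta^n$ converges in $L^2[0,T]$, in probability, to some $\zeta$, and $N=1+\int_0^\cdot\zeta\,dB$.

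For the first claim, apply this to $N^n=X^{\pi^n}/S^0$ under the martingale measure with density $\mathcal E(-\int_0^\cdot\theta(Y)\,dW^1)_T$, with $B$ the Brownian motion that drives $S^1/S^0$. For the second, apply it to $N^n=D^{\eta^n}$ under $Q_0$. Then $N=D^\eta$ for $\eta=\sum_nw_nD^{\eta^n}\eta^n/N$, and this process takes values in the compact convex set $\Gamma$.
\end{proof}

\end{document}
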